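\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bH}{\overline{H}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\tr}{tr}

\title{The integral homology of Coxeter groups}
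\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral homology of every finitely generated Coxeter group in all degrees. At each prime, including the prime $2$, the cochain complex splits as a direct sum of shifts of finitely many finite complexes. These are built from the Coxeter diagram, and their multiplicities have rational generating functions, computed by a recursion. It follows that the homology in positive degrees is annihilated by the least common multiple of the orders of the finite subgroups. The key step is an integral decomposition of the twisted cochains of the finite Coxeter groups that is compatible with all transfers between parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite. The groups $H_n(W;\Z)$ are finite for $n>0$, and a basic problem is to read them off from the Coxeter diagram. For general $W$ the first homology is immediate from the presentation, the second was found by Howlett~\cite{Howlett}, and the third was treated by Boyd~\cite{Boyd}. In higher degrees there are computations for special classes, including symmetric groups~\cite{Nakaoka}, finite Coxeter groups with mod $2$ coefficients~\cite{Swenson}, \cite{Guerra}, and aspherical Coxeter groups~\cite{PrideStohr}. There are also qualitative results, such as Akita's vanishing theorem at odd primes~\cite{Akita} and Hepworth's stability theorem for diagrams with a growing tail~\cite{Hepworth}. The resolution of De Concini and Salvetti~\cite{DCS} gives an algorithm, but it handles one degree at a time, using matrices that grow with the degree. In this paper we compute all degrees at once.

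Since $H_n(W;\Z)\cong H^{n+1}(W;\Z)$ for $n>0$, it is enough to fix a prime $p$ and compute cohomology with coefficients in $R=\Z_{(p)}$. Recall that $T\subset S$ is \emph{spherical} if the subgroup $W_T$ that it generates is finite, and that the conjugates of these $W_T$ are the \emph{finite parabolic subgroups}.

We will assign to each irreducible finite Coxeter group a set of \emph{labels}, independent of $W$. A label is a complex of free $R$-modules with two or three terms, acted on by automorphisms of the diagram. Most labels are \emph{Moore complexes}
\[
M(q,j)=\bigl(R\xrightarrow{\ q\ }R\bigr),\qquad\text{in degrees $j$ and $j+1$,}
\]
with $q>1$ a power of $p$. A \emph{labelled subgroup} $(P,\ell)$ is a finite parabolic subgroup with a label on each irreducible factor, and we write $\ell$ also for the tensor product of these labels. The group $W$ permutes the labelled subgroups, and it acts on the complexes $\ell$ through isomorphisms of diagrams, twisted by the sign character. Given a conjugacy class $\omega$ of labelled subgroups and a spherical subset $T$, put
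\[
F_\omega(T)=\Bigl(\bigoplus_{(P,\ell)\in\omega,\ P\leqslant W_T}\ell\Bigr)^{W_T}.
\]
For $T'\subset T$, summing over $W_T/W_{T'}$ gives a transfer $F_\omega(T')\to F_\omega(T)$. Let $K(\omega)$ be the total complex of
\[
F_\omega(\emptyset)\longrightarrow\bigoplus_{|T|=1}F_\omega(T)\longrightarrow\bigoplus_{|T|=2}F_\omega(T)\longrightarrow\cdots,
\]
in which $T$ is spherical and the maps are alternating sums of transfers. This is a finite complex of free $R$-modules of finite rank.

\begin{main}
For every Coxeter system $(W,S)$ with $S$ finite and every prime $p$,
\[
H^\ast(W;\Z_{(p)})\cong\bigoplus_\omega H^\ast(K(\omega)),
\]
where $\omega$ runs over the conjugacy classes of labelled subgroups. Up to shift, only finitely many complexes $K(\omega)$ occur, and the shifts of each are counted by a rational generating function. The labels are determined by the recursion \eqref{recursion}, which needs no prior knowledge of the cohomology of any finite group.
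\end{main}

Thus finitely many matrices determine the homology of $W$ in every degree. The theorem is additive and does not describe products. We give the recursion for the labels, but do not tabulate its output for the exceptional groups.

\subsection*{The labels}
Call a finite Coxeter group \emph{cuspidal} if $p$ divides the index of every proper parabolic subgroup. Only cuspidal groups have labels. The following table lists the irreducible cuspidal groups and the form of their labels. In its last row $R_{\sgn}$ is the sign representation.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
$p=2$ & $p$ odd & labels\\ \hline
$A_{2^a-1}$; $D_n$, $n$ odd & $A_{p^a-1}$ & copies of $M(p,j)$\\
$D_n$, $n\geqslant4$ even & & see Section~\ref{D:section}\\ \hline
$B_n$, $E_7$, $E_8$, $F_4$, & $I_2(m)$ with $p\mid m$; & the Moore summands\\
$H_3$, $H_4$, $I_2(2k)$ & $E_6$, $F_4$ if $p=3$; & of the cochains with\\
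 & $E_8$, $H_4$ if $p=3,5$ & coefficients in $R_{\sgn}$
\end{tabular}
\end{center}
\medskip

\noindent For example, at $p=2$ the labels of $A_1$ are $M(2,0),M(2,2),M(2,4),\ldots$.

\subsection*{Torsion}
The Main Theorem bounds the torsion uniformly in the degree.

\begin{corollary*}
For $n>0$ the group $H_n(W;\Z)$ is annihilated by the least common multiple of the orders of the finite subgroups of $W$.
\end{corollary*}

One cannot replace these orders by the exponents of the homology of the finite subgroups. Let $W$ be the group whose diagram is a pentagon with every edge labelled $5$. Its finite $2$-subgroups are elementary abelian, but Example~\ref{pentagon} shows that
\[
H_3(W;\Z)\cong\Z/2\oplus\Z/4\oplus(\Z/5)^5.
\]
For this group Theorem~B of \cite{Boyd}, as stated in the arXiv version, gives $(\Z/2)^3$ in place of $\Z/2\oplus\Z/4$. The difference is an extension, caused by a loop in the diagram that exchanges two commuting reflections.

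\subsection*{Overview of the proof}
The cells of the Davis complex express the cochains of $W$ as a total complex of the twisted cochains $C^\ast(W_T;R_{\sgn})$ and the transfers between them. This is also the starting point of~\cite{Boyd}. We replace that whole diagram, before taking cohomology, by the sum of the diagrams $F_\omega$. Rational splittings of this shape are familiar for Mackey functors and equivariant homology theories~\cite{TW}, \cite{Lueck}. Integrally there are three steps.

First, we treat symmetric groups and wreath products, where the twisted cochains form a divided power algebra on Moore complexes. This is a form of Cartan's calculation of the homology of Eilenberg--MacLane spaces~\cite{Cartan} and of May's calculation of Bocksteins in free $E_\infty$-spaces~\cite{CLM}. We prove it in the form that we need.

Second, we treat type $D_n$ at the prime $2$, which is the hardest step. For even $n$ we decompose the twisted cochains equivariantly for the diagram automorphisms. We deduce that these account for all torsion of order greater than $2$ in type $D_{n+1}$.

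Third, we use the fact that $\Z/2$ does not distinguish the trivial action from the sign action. This lets us choose the actions on the labels so that, in every remaining cuspidal group, the labels of all proper parabolic subgroups have no invariants. Nothing is then left to check for those groups, and the non-cuspidal groups follow formally.

\subsection*{Outline of the paper}
Sections~\ref{notation} and~\ref{preliminaries} contain notation and algebraic preliminaries. Section~\ref{wreath:section} concerns wreath products and Section~\ref{D:section} concerns type $D_n$. We define the labels in Section~\ref{labels:section}, and in Section~\ref{finite:section} we prove the decomposition for finite Coxeter groups. Section~\ref{completion:section} completes the proof and gives examples.

\section{Notation}\label{notation}

Fix a prime $p$ and put $R=\Z_{(p)}$. Complexes are cochain complexes, and $C[-j]$ is $C$ with its degrees raised by $j$. A \emph{morphism over $\Pi$} is a morphism in the derived category of modules for the group $\Pi$. We write $C^\ast(\Pi;C)$ for the derived invariants and $C^\Pi$ for the degreewise invariants. The latter do not preserve quasi-isomorphisms, so our choices of models will matter. Given a character $\chi\colon\Pi\to\{\pm1\}$, we write $R_\chi$ for the corresponding module.

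Let $C$ be a bounded below complex of $R$-modules with finitely generated cohomology groups. We write $\bH(C)$ for its mod $p$ cohomology and $(E^r(C),\beta_r)$ for its Bockstein spectral sequence, so that $E^1=\bH$. We put $\beta=\beta_1$.

A finite Coxeter group $G$ acts on its reflection representation $V$ with determinant $\sgn$. A parabolic subgroup $P$ has fixed space $V^P$, with orthogonal complement $V_P$. Note that $G$ is cuspidal if and only if its Sylow $p$-subgroups fix no nonzero vector of $V$, and that a product is cuspidal if and only if its factors are. The table in the introduction follows from the orders of the maximal parabolic subgroups. We use the names of the diagrams for the groups, and count $I_2(3)$ and $D_3$ as being of type $A$.

\section{Algebraic preliminaries}\label{preliminaries}

A class $x\in\bH{}^j(C)$ determines a morphism $M(p,j)\to C$ that sends the two generators to $x$ and $\beta x$ in mod $p$ cohomology.

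\begin{lemma}\label{moore}
Let $f\colon C'\to C$ be a morphism of bounded below complexes with finite cohomology groups.
\begin{enumerate}
\item If $f$ is injective on $\bH$ and bijective on $E^2$, then it extends to a quasi-isomorphism $C'\oplus L\to C$, where $L$ is a sum of complexes $M(p,j)$.
\item If $f$ is injective on every $E^r$, then it is the inclusion of a direct summand.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\bH(C)/\bH(C')$ is $\beta$-acyclic, so it has a basis of pairs $x,\beta x$. Lifting each $x$ defines $L\to C$. In the second case $f$ is injective on the images of the $\beta_r$, which are the Ulm factors of the cohomology groups. So it is a pure, hence split, injection of finite abelian groups in each degree. This suffices because $R$ is hereditary.
\end{proof}

Let $L\to C$ be a morphism over $\Pi$ between direct sums of bounded complexes of $R$-free modules. Represent it by a chain map $B\otimes L\to C$, where $B$ is a projective resolution of $R$. Taking tensor powers, with the Koszul sign rule, gives a morphism $L^{\otimes m}\to C^{\otimes m}$ over $\Pi\wr\Sigma_m$. We call it the \emph{$m$-th tensor power}.

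For spherical $J\subset S$ we have $N_W(W_J)=W_J\rtimes N_J$, where $N_J$ is the group of elements that permute the simple roots of $J$. Every element of $N_J$ is a product of \emph{elementary moves}. Such a move has the form $w_0(K)w_0(K\setminus\{s\})$, and it carries the simple roots of a subset $J'$ to simple roots. Here $K$ is the component of $J'\cup\{s\}$ containing $s\notin J'$, which is required to be spherical, and $w_0$ denotes the longest element. See \cite{Deodhar} and \cite{BH}.

\begin{lemma}\label{rigid}
$N_J$ fixes pointwise every component of $J$ of type $F_4$ or $I_2(2k)$, $k\geqslant2$.
\end{lemma}

\begin{proof}
An elementary move fixes such a component unless the component lies in $K$. In that case the component is $B_2$, and $K$ is $B_n$ or $F_4$. The longest elements of both then act as $-1$, so again the move fixes the component.
\end{proof}

\begin{definition}
Let $X$ be an irreducible finite Coxeter group. Let $A_X$ be trivial if $X$ is $F_4$ or $I_2(2k)$, and otherwise the group of all diagram automorphisms. Put $\widehat X=X\rtimes A_X$, and let $\psi_X$ be the character of $\widehat X$ that is $\sgn$ on $X$ and trivial on $A_X$.
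\end{definition}

If $A_X\neq1$ and $X$ is not $D_n$ with $n$ even, then $A_X=\{1,\delta\}$, where $\delta$ is conjugation by $w_0$. In this case $\widehat X=X\times\langle w_0\delta\rangle$.

\section{Symmetric groups and wreath products}\label{wreath:section}

Let $C$ be a direct sum of complexes $R[-j]$ and $M(p,j)$ with $j\geqslant1$, of finite rank in each degree. Put $\cD_n=C^\ast(\Sigma_n;C^{\otimes n})$, and call $n$ the \emph{weight}. Transfer from $\Sigma_i\times\Sigma_j$ to $\Sigma_{i+j}$ makes $\cH=\bigoplus_n\bH(\cD_n)$ an algebra, on which $\beta$ is a derivation. For a class $x$ of weight $w$, of even degree if $p$ is odd, let $\gamma_m(x)$ be the transfer of its $m$-th tensor power from $\Sigma_w\wr\Sigma_m$ to $\Sigma_{wm}$.

For a complex $L$ of free modules with a basis, put $\Gamma(L)=\bigoplus_m(L^{\otimes m})^{\Sigma_m}$. This is the tensor product of a divided power algebra $\Gamma[x]$ for each even basis element $x$ and an exterior algebra $\Lambda[y]$ for each odd basis element $y$. Put $L_0=C$, and suppose given morphisms $L_a\to\cD_{p^a}$ for $a\geqslant1$. Tensor powers followed by transfer give a morphism
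\[
\phi\colon\Gamma\Bigl(\bigoplus_{a\geqslant0}L_a\Bigr)\longrightarrow\bigoplus_n\cD_n,
\]
which is multiplicative on $\bH$.

We recall the structure of the dual Hopf algebra $\cH_\ast$. It is the homology of the free $E_\infty$-space on a wedge of spheres and Moore spaces whose chain complex is dual to $C$.

\begin{enumerate}
\item[(a)] $\cH_\ast$ is free graded-commutative, and polynomial if $p=2$, on admissible Dyer--Lashof monomials in the classes of weight one \cite[I.4.1]{CLM}. These generators and their iterated $p$-th powers form a basis of $\cP=\bigoplus\cP_a$, where $\cP_a$ has weight $p^a$. For $a\geqslant1$ the basis of $\cP_a$ consists of the admissible monomials
\[
Q^sy\ \ (p=2,\ s\geqslant|y|),\qquad \beta^\epsilon Q^sy\ \ (p\text{ odd},\ 2s\geqslant|y|+\epsilon),
\]
with $y$ in the basis of $\cP_{a-1}$. For $p=2$ we have $\beta Q^sy=(s-1)Q^{s-1}y$.
\item[(b)] A monomial of length $a$ in a class $v$ comes from $H_\ast(\mathsf E;\F_p\,v^{\otimes p^a})$, where $\mathsf E\leqslant\Sigma_{p^a}$ is the regular elementary abelian subgroup. This follows by induction on $a$ from the triangular formula for the map induced by $\Z/p\times\Pi\to\Z/p\wr\Pi$ \cite[\S9]{May}.
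\end{enumerate}

Transfers between an elementary abelian $p$-group and its proper subgroups vanish with $\F_p$ coefficients. So (b) and the Mackey formula show that $\cP$ consists of primitives, and by (a) it is then the whole space of primitives. The indecomposables $\cQ=\bigoplus\cQ_a$ of $\cH$ are dual to $\cP$. For $a\geqslant1$ let $\cL_a\subset\cQ_a$ be the annihilator of the $p$-th powers of the even degree elements of $\cP_{a-1}$.

\begin{proposition}\label{cartan}
Each $\cL_a$ is $\beta$-acyclic. Suppose that each $L_a$, $a\geqslant1$, is a sum of complexes $M(p,j)$, and that $\bH(L_a)$ maps isomorphically onto $\cL_a$. Then $\phi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Remove the $p$-th powers of even elements from the basis of $\cP_a$. The remaining elements fall into pairs $Q^{2k}y,\,Q^{2k-1}y$ with $2k>|y|$ if $p=2$, and into pairs $Q^sy,\,\beta Q^sy$ with $2s>|y|$ if $p$ is odd. In each pair, one member is admissible if and only if the other is. So the dual of $\cL_a$ is acyclic.

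Next let $x$ be an even class of weight $w$, let $N=mw$ be a power of $p$, and let $y\in\cP$ have weight $N$ and even degree. We claim that
\begin{equation}\label{verschiebung}
\langle\gamma_{pm}(x),y^p\rangle=\langle\gamma_m(x),y\rangle .
\end{equation}
By (b) we may evaluate the left side after restricting to $\mathsf E^p\leqslant\Sigma_{pN}$, which has $p$ orbits of size $N$. The Mackey formula gives a sum over $\mathsf E^p$-orbits of partitions into blocks of size $w$, and only the invariant partitions contribute. A block of an invariant partition that met two orbits would contain them both, which is impossible because $w\leqslant N$. So an invariant partition consists of an $\mathsf E$-invariant partition of each orbit. The sum therefore factors as $\langle\gamma_m(x),y\rangle^p$, which proves \eqref{verschiebung}.

The differential of the source of $\phi$ vanishes mod $p$. Its mod $p$ cohomology is exterior on the odd basis elements, and truncated polynomial of height $p$ on the $\gamma_{p^i}(x)$ for even basis elements $x$. We show by induction on $a$ that those generators of weight $p^a$ give a basis of $\cQ_a$. This is clear for $a=0$. For $a\geqslant1$, the basis elements of $L_a$ give a basis of $\cL_a$. The other generators are the $\gamma_{pm}(x)$ for which $\gamma_m(x)$ is an even generator of weight $p^{a-1}$. By \eqref{verschiebung} and induction, these give a basis of $\cQ_a/\cL_a$.

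So $\phi$ is surjective on $\bH$. By (a), source and target have the same dimension in each weight and degree. Hence $\phi$ is an isomorphism on $\bH$, and so is a quasi-isomorphism.
\end{proof}

\section{The groups of type $D_n$}\label{D:section}

In this section $p=2$ and $n\geqslant4$ is even. Let $C_2=\langle g\rangle$ act on $D_n$ by a diagram automorphism, so that $D_n\rtimes C_2=B_n$. Write $R_+$ and $R_-$ for the trivial and sign modules of $C_2$. Define a complex
\[
U(j)=\bigl(R_+a\longrightarrow RC_2\,b\longrightarrow R_-c\bigr),\qquad da=2(1+g)b,\quad db=2c,
\]
in degrees $j$, $j+1$ and $j+2$. For instance $U(0)$ is $M(2,0)^{\otimes2}$, with $g$ exchanging the factors.

Let $Y=C^\ast(D_n;R_{\sgn})$, with the action of $C_2$ given by $\psi_{D_n}$. Represent it by a bounded below complex of free $RC_2$-modules of finite rank. Then $Y_\pm=(1\pm g)Y$ is the cochain complex of $B_n$ with twisted coefficients. For $Y_-$ the character is $\sgn$, and for $Y_+$ it is the sign of the underlying permutation.

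Both $Y_\pm$ have mod $2$ cohomology $\cH=H^\ast(B_n;\F_2)$. Let $w\in H^1(B_n;\F_2)$ be the class with kernel $D_n$. Then the two Bocksteins on $\cH$ satisfy
\[
\beta_-=\beta_++w,\qquad \beta_-(wq)=w\beta_+q .
\]
Let $\cK\subset\cH$ be the kernel of multiplication by $w$. By the Gysin sequence it is the image of the transfer from $D_n$. The two Bocksteins agree on $\cK$, and there we write $\beta$ for both. The mod $2$ algebra in the next lemma is close to that in \cite{Guerra}.

\begin{lemma}\label{typeB}
There is a sum $Z$ of Moore complexes and a morphism $Z\to Y$ of complexes of $R$-modules such that the following hold.
\begin{enumerate}
\item $\cK\cap w\cH=0$.
\item The transfers $Z\to Y\to Y_\pm$ are inclusions of direct summands, and $Z\to Y_+$ is bijective on $E^2$.
\item $\cK=\bH(Z)\oplus\cK_0\oplus\cK_1$, where $\cK_0$ is a $\beta$-acyclic subcomplex and $\cK_1\subset\beta_+\cH$.
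\item $H(\cK,\beta)$ embeds in $E^2(Y_-)$, and $\beta_2$ embeds $\cK_1$ in $E^2(Y_-)/H(\cK,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
During this proof we let $n$ vary, and take the part of weight $n$ at the end. Apply Section~\ref{wreath:section} to $C_\pm=C^\ast(C_2;R_\pm)[-1]$. These have a basis $t_j$ of degree $j+1$, for $j\geqslant0$, with
\[
dt_{2j+1}=2t_{2j+2}\ \text{ in }C_+,\qquad dt_{2j}=2t_{2j+1}\ \text{ in }C_- ,
\]
and with the remaining generators being cocycles. Then $\cD_n=Y_\pm[-n]$. Products in this proof are transfer products, except for the cup product with $w$. By the projection formula the latter is a derivation, with $wt_j=t_{j+1}$ and $w\gamma_m(x)=\gamma_{m-1}(x)(wx)$.

Let $\cH''$ be the annihilator of the ideal of $\cH_\ast$ generated by the classes of weight one. In positive weight $n$ it is the kernel of restriction to $B_1\times B_{n-1}$. Since $w$ is a transfer from that subgroup, $\cH''\subset\cK$. By (a), the image $\cQ''_a$ of $\cH''$ in $\cQ_a$ is the annihilator of the $2^a$-th powers of the classes of weight one. Hence $\cL_a\subset\cQ''_a$ for $a\geqslant2$, while
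\[
\cL_1=\cQ_1''\oplus\langle y_0,y_1,\ldots\rangle,\qquad y_j=\gamma_2(t_{2j}).
\]
The class $z_j=\beta_+y_j$ restricts to zero on $B_1\times B_1$, so it lies in $\cH''$. Also $\beta_-y_j=z_j+v_j$, where $v_j=wy_j=t_{2j}t_{2j+1}$. Since $\cL_1$ is acyclic, $\cQ_1''$ is the sum of $\langle z_0,z_1,\ldots\rangle$ and an acyclic complex.

We may therefore choose the $L_a$ of Proposition~\ref{cartan} as follows. Take the Moore complexes determined by the $y_j$, with sum $C'_\pm$, together with Moore complexes determined by classes in $\cK$, the same classes for both signs. Let $Z$ be the result of applying $\Gamma$ to the latter. Then
\begin{equation}\label{factorisation}
\bigoplus_n Y_\pm[-n]\simeq\Gamma(C_\pm)\otimes\Gamma(C'_\pm)\otimes Z .
\end{equation}
Write each chosen class in $\cK$ as a transfer from $D_{2^a}$. Taking tensor powers over the groups $D_{2^a}\wr\Sigma_m$ shows that, in weight $n$, both morphisms $Z\to Y_\pm$ are transfers of a single morphism $Z\to Y$.

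In \eqref{factorisation}, each factor of the form $\Gamma[x]\otimes\Lambda[y]$ with $dx=2y$ has $E^2=0$ in positive weight. Each factor $\Lambda[t_{2j}]\otimes\Gamma[t_{2j+1}]$ of $\Gamma(C_-)$ has $E^2=\Lambda[v_j]\otimes\Gamma[x_j]$, where $x_j=\gamma_2(t_{2j+1})$ and $\beta_2v_j=x_j$. So the $E^2$-pages of \eqref{factorisation} are
\[
\Lambda[t_0]\otimes E^2(Z)\quad\text{and}\quad\Lambda[v_j]\otimes\Gamma[x_j]\otimes E^2(Z)
\]
for the signs $+$ and $-$ respectively, with one generator for each $j$. As $Z$ has even weight and $t_0$ has weight one, this proves (2).

Reducing \eqref{factorisation} mod $2$ for the sign $+$ gives
\[
\cH=\cG\otimes\Lambda[z_j]\otimes\bH(Z),\qquad \cG=\Gamma[t_{2j+1}]\otimes\Lambda[t_{2j}]\otimes\Gamma[y_j].
\]
The factor $\cG$ is stable under $w$, and the other two are killed by $w$. Restriction to $C_2^m\leqslant B_m$ sends the monomial basis of the weight $m$ part of $\cG$ to the monomial symmetric polynomials in $m$ variables, and sends $w$ to the sum of the variables. So $w$ is injective on $\cG$ in positive weight. This proves (1), and shows that $\cK=\Lambda[z_j]\otimes\bH(Z)$.

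Let $\Lambda^+$ be the augmentation ideal of $\Lambda[z_j]$. Split $\Lambda^+\otimes\bH(Z)$ into an acyclic complex $\cK_0$ and a space of cycles $\cK_1\cong\Lambda^+\otimes E^2(Z)$. Since $z_j=\beta_+y_j$, we obtain (3). Finally $z_j=v_j$ in $E^2(Y_-)$, so $H(\cK,\beta)$ is identified with $\Lambda[v_j]\otimes E^2(Z)$. The derivation $v_j\mapsto x_j$ is injective on the augmentation ideal of $\Lambda[v_j]$, and its image is linear in the $x_j$. This proves (4).
\end{proof}

For a complex $Y'$ of $RC_2$-modules put $Y'^{h\pm}=C^\ast(C_2;Y'\otimes R_\pm)$, so that $Y^{h\pm}\simeq Y_\pm$. Both $U(j)^{h\pm}$ have mod $2$ cohomology
\[
\F_2[w]a\oplus\F_2z\oplus\F_2[w]c,
\]
where $z$ is the transfer of $b$, and where $\beta_+a=z$ and $\beta_-c=0$. It follows that $E^2(U(j)^{h+})=0$. It also follows that $E^2(U(j)^{h-})$ has basis $z,c$, and here $\beta_2z=c$ because $d(1-g)b=4c$. Likewise $E^2((R_-\otimes M)^{h+})=0$ for every Moore complex $M$.

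\begin{proposition}\label{Deven}
Over $C_2$, the complex $Y$ is quasi-isomorphic to a direct sum of complexes of the forms $RC_2\otimes M$, $R_-\otimes M$ and $U(j)$, where $M$ denotes a Moore complex.
\end{proposition}

\begin{proof}
Choose a basis of $\cK_1$, and let $z$ be one of its elements. Write $z=\beta_+a_z$, and represent $a_z$ by $a\in Y_+$. Then $da=2(1+g)b$ for some $b\in Y$. The cocycle $db\in Y_-$ represents $wz=0$ mod $2$. So after changing $b$ by an element of $Y_-$, we have $db=2c$ with $c\in Y_-$. This defines a chain map to $Y$ from a copy $U_z$ of some $U(j)$. Let $c_z\in\cH$ be the class of $c$. It satisfies $\beta_-c_z=0$, and it represents $\beta_2z$ in $E^2(Y_-)$.

Choose a sum $Z_0$ of complexes $M(2,j)$ and a morphism $Z_0\to Y$ whose transfer identifies $\bH(Z_0)$ with $\cK_0$. We obtain a morphism over $C_2$
\[
Y_0=\bigl(RC_2\otimes(Z\oplus Z_0)\bigr)\oplus\bigoplus_zU_z\longrightarrow Y,
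\]
and $\cH_0=\bH(Y_0^{h\pm})$ is the sum of $\cK$ and the free $\F_2[w]$-module on the $a_z$ and $c_z$.

\emph{We claim that the $a_z$ and $c_z$ are independent in $\cH/(\cK+w\cH)$.} Suppose that $a+c=wq+k$, where $a$ and $c$ are combinations of the $a_z$ and the $c_z$ respectively, and $k\in\cK$. Applying $\beta_+$ shows that $\beta_+a+\beta k$ lies in $\cK\cap w\cH=0$. Now $\beta_+a\in\cK_1$ and $\cK_1\cap\beta\cK=0$. So $\beta_+a=0$, and therefore $a=0$. Applying $\beta_-$ to $c=wq+k$ gives $w\beta_+q=\beta k$, so both sides vanish. Hence
\[
c=\beta_-q+(\beta_+q+k),
\]
where the bracket is a cycle in $\cK$. By Lemma~\ref{typeB}(4) this forces $c=0$, proving the claim.

By Lemma~\ref{typeB}(1) the $\F_2[w]$-module $\cH/\cK$ is free. So the claim shows that $\cH_0$ embeds in $\cH$ with free quotient. This quotient is $\beta_+$-acyclic, because $E^2(Y_0^{h+})=E^2(Z)=E^2(Y_+)$. Choose classes $q_i$ such that the $q_i$ and $\beta_+q_i$ form a basis of it, and let $Z_1\to Y_-$ be the sum of the Moore complexes determined by the $wq_i$.

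Consider $Y_0^{h-}\oplus Z_1\to Y_-$. It is injective on $\bH$, and its image there is the preimage of $w(\cH/\cH_0)$. The $E^2$-page of its source is $E^2(Z)\oplus\langle z,c_z\rangle$, which injects by Lemma~\ref{typeB}(4). The later pages are those of $Z$, and inject by Lemma~\ref{typeB}(2). So by Lemma~\ref{moore} it has a complement $Z'\to Y_-$, which we write as a sum of Moore complexes. Then $\bH(Z')$ freely generates $\cH/\cH_0$ over $\F_2[w]$.

Thus $Y_0\oplus(R_-\otimes Z')\to Y$ induces an isomorphism on $\bH((-)^{h-})$. It is then a quasi-isomorphism, since otherwise the lowest mod $2$ cohomology group of its cone would have nonzero invariants.
\end{proof}

For $D_4$ we need the action of the full group $\Sigma_3$ of diagram automorphisms. Let $\St$ be the rank two reflection lattice of $\Sigma_3$ over $R$. It restricts to $RC_2$ on each subgroup of order two.

\begin{corollary}\label{D4}
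For $n=4$, the complex $Y$ is quasi-isomorphic over $\Sigma_3$ to a direct sum of complexes $\St\otimes M$ and of the complexes in Proposition~\ref{Deven}, with $\Sigma_3$ acting on the latter through $\Sigma_3/C_3$.
\end{corollary}

\begin{proof}
We have $R\Sigma_3\cong RC_2\times\mathrm{Mat}_2(R)$. So $Y$ is the sum of $Y^{C_3}$ and the tensor product of $\St$ with a sum of Moore complexes. The Krull--Schmidt theorem holds for bounded below complexes with finite cohomology groups, since the groups of morphisms between them are profinite. It remains to note that the complexes in Proposition~\ref{Deven} are indecomposable. For the first two kinds this holds because their cohomology is a single cyclic module. A decomposition of $U(j)$ would split it into two shifts of $\F_2$, which is impossible because $\bH(U(j))$ contains a free $\F_2C_2$-module.
\end{proof}

The normaliser of $D_n$ in $D_{n+1}$ is a copy of $B_n$, of odd index $n+1$. On it the sign character of $D_{n+1}$ restricts to $\psi_{D_n}$. So there is a transfer $\tau\colon Y_+\to C^\ast(D_{n+1};R_{\sgn})$, and it is split surjective.

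\begin{proposition}\label{Dodd}
Let $L\simeq Y$ be any direct sum as in Proposition~\ref{Deven}. Then
\[
L^{C_2}\longrightarrow Y_+\xrightarrow{\ \tau\ }C^\ast(D_{n+1};R_{\sgn})
\]
is injective on $\bH$ and bijective on $E^2$.
\end{proposition}

\begin{proof}
Let $RC_2\otimes Z$ now denote the sum of all the summands of the first kind. Then $L^{C_2}$ is the sum of $Z$ and a Moore complex $a\to z$ of order $2$ for each summand $U(j)$. So $E^2(L^{C_2})=E^2(Z)=E^2(Y_+)$, and the composite is surjective on $E^2$. Moreover $\bH(L^{C_2})=\cK\oplus\langle a\rangle$ with $\cK=\bH(Z)\oplus\langle z\rangle$.

There are three double cosets of $D_n$ in $D_{n+1}$. For $x\in\bH(Y)$, the restriction to $D_n$ of $\tau(\tr x)$ is therefore $(1+g)x$ plus a transfer from $D_{n-1}$. The last term vanishes mod $2$, because it factors through $D_{n-1}\times\{\pm1\}\leqslant D_n$. Hence $\tau$ followed by restriction is injective on $\cK$. On $E^2$ it is the norm $E^2(Z)\to E^2(RC_2\otimes Z)$, which is also injective.

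Finally suppose that $\tau(k+a)=0$, with $k\in\cK$ and $a\in\langle a\rangle$. Then $\beta k+\beta_+a\in\cK$ is killed by $\tau$, so it is zero. Since $\beta k\in\bH(Z)$ and $\beta_+a\in\langle z\rangle$, we get $a=0$, and then $k=0$.
\end{proof}

\section{The labels}\label{labels:section}

For each irreducible finite Coxeter group $X$ we now define a complex $L_X$ with an action of $A_X$, and a morphism $L_X\to R_{\psi_X}$ over $\widehat X$, where $X$ acts trivially on $L_X$. Over $X$ alone, such a morphism is the same thing as a morphism $L_X\to C^\ast(X;R_{\sgn})$.

\begin{definition}[The labels]\label{labels}
If $X$ is not cuspidal, put $L_X=0$. Otherwise define $L_X$ as follows.
\begin{enumerate}
\item For $X=A_{p^a-1}$, apply Proposition~\ref{cartan} to $C=R[-1]$, for which $\cD_n=C^\ast(\Sigma_n;R_{\sgn})[-n]$. Put $L_X=L_a[p^a]$.
\item For $p=2$ and $X=D_n$ with $n$ even, take the direct sum given by Proposition~\ref{Deven}, or by Corollary~\ref{D4} if $n=4$.
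\item For $p=2$ and $X=D_{n+1}$ with $n$ even, take the sum of complexes $M(2,j)$ that Lemma~\ref{moore}(1) and Proposition~\ref{Dodd} provide as a complement to $(L_{D_n})^{C_2}$.
\item In every other case, take $C^\ast(X;R_{\sgn})$ written as a sum of Moore complexes.
\end{enumerate}
The \emph{labels} of $X$ are the chosen summands of $L_X$.
\end{definition}

In cases (1), (3) and (4) we must still specify the action of $A_X=\{1,\delta\}$ when this group is nontrivial. Then $\widehat X=X\times\langle w_0\delta\rangle$. If $p$ is odd, pull the morphism back along the projection to $X$, and let $w_0\delta$ act on $L_X$ by the scalar $\psi_X(w_0\delta)$.

If $p=2$, then $X$ is $A_{2^a-1}$ with $a\geqslant2$, or $D_n$ with $n$ odd, and every label is some $M(2,j)$. Whether $\delta$ acts on it by $+1$ or by $-1$, this complex is quasi-isomorphic over $\widehat X$ to a shift of $\F_2$. So the same pullback gives a morphism over $\widehat X$ for either action. \emph{We choose to let $\delta$ act by $-1$.} Note that in both of these types $\delta$ has determinant $-1$ on the reflection representation.

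Now let $P=W_J$ be finite, with $m_X$ factors of type $X$. Identify the components of $J$ with standard diagrams. By Lemma~\ref{rigid} we obtain a homomorphism
\[
N_W(P)=P\rtimes N_J\longrightarrow\prod_X\widehat X\wr\Sigma_{m_X}.
\]
Let $L(P)=\bigotimes_XL_X^{\otimes m_X}$. Let $P$ act trivially on it, and let $N_J$ act through this homomorphism \emph{multiplied by the character $\sgn$ of $N_J$}. The product of the tensor powers of the morphisms $L_X\to R_{\psi_X}$ is then a morphism
\[
\lambda_P\colon L(P)\longrightarrow R_{\sgn}\qquad\text{over }N_W(P).
\]
For $P=1$ this is the identity of $R_{\sgn}$. Note that $L(P)=0$ unless $P$ is cuspidal.

Fix an injective resolution $I$ of $R_{\sgn}$ over $RW$. For one $P$ in each conjugacy class, represent $\lambda_P$ by an equivariant chain map $L(P)\to I$. Transport $L(P)$ and this chain map to the other members of the class by conjugation. The result is a $W$-equivariant chain map $\bigoplus_PL(P)\to I$. Its source is the sum of the complexes $\ell$ over all labelled subgroups $(P,\ell)$, and this defines the action used in the introduction. For each finite parabolic subgroup $G$ we obtain a chain map
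\[
\lambda^G\colon F(G)=\Bigl(\bigoplus_{P\leqslant G}L(P)\Bigr)^G\longrightarrow I^G\simeq C^\ast(G;R_{\sgn}).
\]
These maps commute strictly with transfers. The summand of $F(G)$ for the $G$-conjugacy class of $P$ is $L(P)^{N_G(P)}$, and on it $\lambda^G$ is $\lambda_P$ followed by the transfer from $N_G(P)$. In particular, as a morphism, $\lambda^G$ is given by applying the same construction to the Coxeter group $G$.

\section{Finite Coxeter groups}\label{finite:section}

\begin{theorem}\label{finite}
For every finite Coxeter group $G$, the map $\lambda^G$ is a quasi-isomorphism.
\end{theorem}

The proof uses the following two lemmas.

\begin{lemma}\label{vanishing}
Let $G$ be irreducible, cuspidal and not of type $A$. Let $P$ be a proper cuspidal parabolic subgroup. Then $L(P)^{N_G(P)}=0$, except possibly when $p=2$, $G=D_n$ with $n$ odd, and $P=D_{n-1}$.
\end{lemma}

\begin{proof}
We find an element of $N_G(P)$ that acts on $L(P)$ as $-1$. The reflection in a root orthogonal to $V_P$ is such an element. We use the tables of conjugacy classes of parabolic subgroups in \cite[Appendix~A]{GP}.

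Let $p$ be odd. If $P=1$, any root will do. Otherwise $P$ is one of $A_2$, $2A_2$, $E_6$, $A_4$ and $I_2(5)$. It is conjugate into $B_3\leqslant F_4$ (in either of its two classes), $H_3\leqslant H_4$, $A_5\leqslant E_6$ or $E_7\leqslant E_8$. Each of these is orthogonal to a root.

Let $p=2$ and $P=W_J$. Call $h\in N_G(P)$ \emph{good} if it induces an inner automorphism of $P$ and has determinant $-1$ on $V^P$. Multiplying a good element by an element of $P$, we may assume that it lies in $N_J$. It then acts as $\delta$ on some number $k$ of components, each of type $A_{2^a-1}$ or $D_{\mathrm{odd}}$, and fixes the other components pointwise. By our choice of action, it acts on $L(P)$ as
\[
(-1)^k\sgn(h)=\det(h|V_P)\det(h|V)=\det(h|V^P)=-1 .
\]
So it is enough to find a good element.

Let $G$ be $B_n$ or $D_n$. Up to conjugacy in $B_n$, the group $P$ is the product of symmetric groups on blocks of coordinates, whose sizes are powers of $2$, with a group $B_j$ or $D_j$ on the remaining coordinates. Changing all the signs in one block is good whenever it lies in $G$. This fails only for blocks of size one in $D_n$. If there are two such blocks, their transposition is good. The only remaining case is $D_{n-1}\leqslant D_n$, and there $-1$ is good if $n$ is even.

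Every other $G$ contains $-1$, which is good if $\dim V^P$ is odd. Suppose next that some $u\in P$ acts as $-1$ on $V_P$. Then $-u$ is an involution in $G$ with $(-1)$-eigenspace $V^P$. Every involution is a product of reflections in orthogonal roots, so $V^P$ contains a root, and the reflection in it is good. This leaves
\[
A_3,\ A_3+2A_1,\ D_5\ \text{ in }E_7,\qquad A_3+A_1,\ D_5+A_1,\ 2A_3\ \text{ in }E_8,
\]
each of which forms a single conjugacy class. The first three lie in $D_6$, the next two lie in $E_7$, and the last lies in $D_7$ as $D_3\times A_3$. The cases already treated give a good element in this smaller group, and it is also good in $G$.
\end{proof}

Let $Y$ be a finite based $G$-CW complex whose isotropy groups away from the base point are parabolic. There is a natural chain map
\[
\lambda^{G,Y}\colon F(G;Y)=\Bigl(\bigoplus_{P\leqslant G}\widetilde C_\ast(Y^P)\otimes L(P)\Bigr)^G\longrightarrow\bigl(\widetilde C_\ast(Y)\otimes I\bigr)^G .
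\]
Filtering by skeleta, its graded pieces are shifts of the maps $\lambda^{G_\sigma}$, one for each orbit of cells $\sigma$. So it is a quasi-isomorphism if these all are. The cones of the Coxeter fan make the one-point compactification $S^V$ such a complex, and its smash powers are then such complexes too.

\begin{lemma}\label{noncuspidal}
If $G$ is not cuspidal, and $\lambda^{G'}$ is a quasi-isomorphism for every proper parabolic subgroup $G'$, then $\lambda^G$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\mathcal C(Y)$ be the cone of $\lambda^{G,Y}$, and let $\alpha\colon Y\to Y\wedge S^V$ be the inclusion at the origin. The cofibre of $\alpha$ has only proper isotropy groups, so $\alpha$ induces a quasi-isomorphism $\mathcal C(Y)\to\mathcal C(Y\wedge S^V)$.

A Sylow $p$-subgroup of $G$ fixes a nonzero vector, and so fixes a ray of the fan. Averaging over its cosets gives a $G$-invariant $1$-chain in $S^V$ whose boundary is the origin. So $\alpha$ induces a null-homotopic map on the targets of the $\lambda^{G,Y}$. Now let $P$ be cuspidal. A Sylow $p$-subgroup of $N_G(P)$ also fixes a ray. It contains a Sylow subgroup of $P$, so this ray lies in $V^P$. Averaging over $N_G(P)$ shows that $\alpha$ induces a null-homotopic map on the sources as well.

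It follows that $\alpha^2$ is zero on the cohomology of the cones. It is also an isomorphism there, so $\mathcal C(S^0)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We use induction on the rank. The trivial group is clear. For a product $G_1\times G_2$ the map is $\lambda^{G_1}\otimes\lambda^{G_2}$, so the K\"unneth theorem lets us assume that $G$ is irreducible. By Lemma~\ref{noncuspidal} we may assume that $G$ is cuspidal.

If $G=\Sigma_n$, then $\lambda^G[-n]$ is the weight $n$ part of the map $\phi$ of Proposition~\ref{cartan} for $C=R[-1]$. Indeed, the group $N_J$ permutes blocks of equal size. Exchanging two blocks of size $w$ has sign $(-1)^w$, which is the Koszul sign introduced by shifting a label by $w$.

If $p=2$ and $G=D_{n+1}$ with $n$ even, then $F(G)=(L_{D_n})^{C_2}\oplus L_G$ by Lemma~\ref{vanishing}, and we apply Definition~\ref{labels}(3). In every other case Lemma~\ref{vanishing} gives $F(G)=L_G$, which was defined to be a model of $C^\ast(G;R_{\sgn})$.
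\end{proof}

Theorem~\ref{finite} determines the labels recursively. Let $X$ be irreducible of rank $r$. Since $X$ preserves the orientation of $V\oplus V$, the target of $\lambda^{X,S^{V\oplus V}}$ is $C^\ast(X;R_{\sgn})[2r]$. In the source, the summand for $P=X$ is $L_X$. Let $u_X$ and $v_X$ be the sums of the summands for the proper parabolic subgroups in $F(X)$ and in $F(X;S^{V\oplus V})[-2r]$ respectively. Then
\[
L_X\oplus u_X\ \simeq\ C^\ast(X;R_{\sgn})\ \simeq\ L_X[-2r]\oplus v_X .
\]
Fix $q$, and let $[C]=\sum_jn_jt^j$, where $n_j$ is the multiplicity of $M(q,j)$ in a decomposition of $C$. We obtain
\begin{equation}\label{recursion}
[L_X]=\frac{[v_X]-[u_X]}{1-t^{2r}},
\end{equation}
and the right side involves only the labels of groups of smaller rank.

When $p=2$ and $X=D_n$ with $n$ even, we also need the action of $A_X$. The construction of Section~\ref{labels:section} applies unchanged to the normalisers in $\widehat X$ of the parabolic subgroups of $X$, with $\psi_X$ in place of $\sgn$. It makes the quasi-isomorphisms above $A_X$-equivariant. By the Krull--Schmidt theorem, \eqref{recursion} then holds with $[C]$ counting the shifts of any one of the indecomposables in Proposition~\ref{Deven} or Corollary~\ref{D4}.

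\section{Completion of the proof}\label{completion:section}

The Davis complex is contractible and has one orbit of cells $e_T$ for each spherical $T$. The cell $e_T$ has dimension $|T|$ and stabiliser $W_T$, which acts on its orientation by $\sgn$. See \cite[Chapters 7 and 8]{Davis} and \cite[\S3]{Boyd}. After ordering $S$ and choosing suitable orientations,
\[
\partial e_T=\sum_{s\in T}(-1)^{\#\{s'\in T\,:\,s'<s\}}\sum_{h\in W_T/W_{T\setminus\{s\}}}\sgn(h)\,h\,e_{T\setminus\{s\}} .
\]
Take equivariant homomorphisms from this chain complex to the injective resolution $I\otimes R_{\sgn}$ of $R$. This shows that $C^\ast(W;R)$ is the total complex of
\[
I\longrightarrow\bigoplus_{|T|=1}I^{W_T}\longrightarrow\bigoplus_{|T|=2}I^{W_T}\longrightarrow\cdots,
\]
where the maps are alternating sums of transfers. The maps $\lambda^{W_T}$ commute with the transfers, and are quasi-isomorphisms by Theorem~\ref{finite}. So we may replace $I^{W_T}$ by $F(W_T)=\bigoplus_\omega F_\omega(T)$, and we obtain
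\[
C^\ast(W;R)\simeq\bigoplus_\omega K(\omega).
\]

The order $q$ of any Moore complex occurring in a label of $X$ divides $|X|$. So up to shifts by even integers, $X$ has only finitely many kinds of label. Up to shift, $K(\omega)$ depends only on the following data: the conjugacy class of $P$, which factors of $P$ carry the same label, and the kind of each label. There are finitely many possibilities for these data.

For each possibility, P\'olya counting expresses the generating function of the shifts as a polynomial in the series $f(t^k)$, where $f$ runs over the generating functions of the various kinds of label. The same argument applies to $u_X$ and $v_X$. So by \eqref{recursion} and induction on the rank, all of these series are rational. This completes the proof of the Main Theorem.

\begin{proof}[Proof of the Corollary]
The trivial subgroup contributes only $R$ in degree $0$. Let $\omega$ be the class of $(P,\ell)$ with $P\neq1$. Choose a label $\ell_0$ that occurs in $\ell$, say on exactly $m$ factors, of type $X$.

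Multiplication by some divisor $q$ of $|X|$ is equivariantly null-homotopic on $\ell_0$. This is clear for the labels built from Moore complexes. For $U(j)$ take $q=4$ and the homotopy $b\mapsto a$, $c\mapsto(1-g)b$. Summing this homotopy over the $m$ factors gives a null-homotopy of $mq$ on $\ell$ that is equivariant for the stabiliser of $(P,\ell)$. So $mq$ annihilates the cohomology of $K(\omega)$. Finally, the $p$-part of $mq$ divides $|X|^m$, which divides $|P|$.
\end{proof}

\begin{example}[Labelled reflections]\label{reflections}
Let $p=2$ and $P=A_1$, with label $M(2,2j)$. A root of $W_T$ is orthogonal to another root unless $W_T$ is $A_1$ or $I_2(m)$ with $m$ odd. So $F_\omega$ is supported on the vertices and edges of the graph $\mathcal O$ with vertex set $S$ and an edge $\{s,s'\}$ whenever $m_{ss'}$ is odd. These classes $\omega$ therefore contribute
\[
H^i(\mathcal O;\Z/2)\quad\text{to}\quad H_{2j+1+i}(W;\Z)
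\]
for $i=0,1$ and all $j\geqslant0$. In degrees one to three these are the first homology and one term in each of the formulas of Howlett and Boyd.
\end{example}

\begin{example}[The pentagon]\label{pentagon}
Let the diagram be a pentagon with all edges labelled $5$. The maximal spherical subsets have type $I_2(5)\times A_1$. At $p=5$, each of the five edges contributes its labels $M(5,4j+1)$, shifted by two. This gives $(\Z/5)^5$ in $H^4$. At $p=2$, Example~\ref{reflections} gives $\Z/2$ in $H^4$.

The only other class that contributes to $H^4$ is $P=A_1\times A_1$ with both labels $M(2,0)$. It is supported on five commuting pairs and five triples, arranged in a circle, and travelling once round the circle exchanges the two reflections. So $K(\omega)$ is the fibre of $1\pm g\colon U(0)\to U(0)$, shifted by two. Use primes for the generators of the second copy of $U(0)$. For either sign, the cocycles in degree $4$ are spanned by $(1+g)b'$ and one further element $e$, and the coboundaries impose the relations $2e=(1+g)b'$ and $4e=0$. This gives $\Z/4$, and proves the formula for $H_3(W;\Z)$ in the introduction.

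The number of summands can be checked without the Main Theorem. In total degree $3$, the $E_2$-page of the spectral sequence $\lim^i_TH^j(W_T;\F_2)\Rightarrow H^{i+j}(W;\F_2)$ consists of $\lim^0H^3$ and $\lim^1H^2$, each of dimension two. Since $H_2(W;\Z)\cong(\Z/2)^2$, the $2$-part of $H_3(W;\Z)$ has at most two cyclic summands.
\end{example}

\end{document}
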